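\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bL}{{\mathbb L}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{The Bass--Tate lemma for extensions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic different from $p$ whose finite extensions all have $p$-power degree. By a lemma of Bass and Tate, if $[L:F]=p$, then $K_2(L)$ is generated by the symbols with one entry in $F$. This fails in higher degree. We prove that if $[L:F]=p^r$, then every element of $K_2(L)/p$ is, modulo such symbols, a sum of $r-1$ symbols, one for each intermediate field of a given maximal tower. The bound is optimal up to a factor of two. The proof evaluates equivariant algebraic cobordism classes at torsion points of formal groups.
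\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$, and call a field $p$-special if all its finite extensions have $p$-power degree. For a finite extension $L/F$, let $\{F^*,L^*\}\subset K_2(L)$ be the subgroup generated by the symbols with first entry in $F$. These are the symbols whose norms are given by the projection formula. Bass and Tate \cite{BT} proved that
\[
K_2(L)=\{F^*,L^*\}
\]
if $F$ is $p$-special and $[L:F]=p$; see also \cite[\S7.2]{GS}. Their lemma is one of the steps in the proof of the Merkurjev--Suslin theorem \cite{MS}.

The equality fails already in degree $p^2$. For general extensions, Becher \cite{Becher} showed that the Milnor ring of $L$ is generated as a module over that of $F$ in degrees at most $\log_2[L:F]$. This leaves the question of how large the defect is in $K_2$: how many symbols are needed to write an element of $K_2(L)/p$ modulo $\{F^*,L^*\}$? For $p=2$, one gets a bound linear in $[L:F]$ by rescaling the coefficients of a diagonal quadratic form until it becomes isotropic. We know of no better bound in the literature.

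We show that the answer is logarithmic in $[L:F]$ for every $p$. Let $F$ be $p$-special of characteristic different from $p$, and let
\[
F=L_0\subset L_1\subset\dots\subset L_r=L
\]
be a tower of extensions of degree $p$. Our main result, Theorem~\ref{thm:main}, says that every element of $K_2(L)/p$ has the form
\[
\{a_1,b_1\}+\dots+\{a_{r-1},b_{r-1}\}+\eta,
\qquad a_j\in L_j^*,\quad b_j\in L^*,\quad \eta\in\{F^*,L^*\}.
\]
The case $r=1$ is the Bass--Tate lemma modulo $p$. Theorem~\ref{thm:eff} also bounds the length of $\eta$. Example~\ref{exm:lower} shows that $\lfloor r/2\rfloor$ symbols can be necessary. Thus the order of growth is settled, as is the exact value for $r\le2$. We do not determine the exact value for $r\ge3$, and we do not treat the higher Milnor $K$-groups.

The proof uses the algebraic cobordism of Levine and Morel \cite{LM} and its equivariant form \cite{DD,Krishna}, recalled in Sections~\ref{sec:AC} and~\ref{sec:EC}. In Section~\ref{sec:ideals} we attach to an element of $K_2(L)/p$ ideals $J_m$ of the Lazard ring. They are generated by the varieties over whose function fields the element has a presentation of the required shape with $m$ symbols in all. We must show that some $J_m$ contains an integer prime to $p$.

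In Section~\ref{sec:number} we show that $J_{h-1}$ contains a power of $v_h$ modulo $(p,v_1,\dots,v_{h-1})$, with exponent independent of $h$. For this we evaluate an equivariant class at the torsion points of a Lubin--Tate group, following the character theory of Hopkins, Kuhn and Ravenel \cite{HKR}. The resulting sum is computed by the method of Chevalley and Warning.

In Section~\ref{sec:cyclic} we lower the exponent by one at the cost of one more symbol from $\{F^*,L^*\}$. The use of cyclic powers to divide cobordism classes comes from Quillen \cite{Q2}, Rost's degree formula (see \cite{Merk}) and Vishik's symmetric operations \cite{V1,V2}. Lowering the exponent of $v_h$ by a power operation is also the mechanism of Hahn's theorem \cite{Hahn}. What is needed here in addition is control over the entries of the symbols under this operation. The proofs are completed in Section~\ref{sec:BT}.

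\section{Recollection of algebraic cobordism}\label{sec:AC}
\noindent{\bf Notations.}
Until Theorem~\ref{thm:main}, $F$ is a field of characteristic zero with a fixed primitive $p$-th root of unity. Varieties are quasi-projective. For a projective variety $Y$, we write $\int_Y$ for the push-forward to the point. The Lazard ring $\bL$ is graded by dimension. We write $x\oplus y$ for its formal group law, $[i](x)$ for the formal multiples of $x$, and $\omega(x)\,dx$ for the invariant differential with $\omega(0)=1$.

\subsection{The Levine--Morel theory}
Besides homotopy invariance and the projective bundle formula, we use the following results.

\begin{thm}[\cite{LM}]\label{thm:LM}
Let $X$ be a variety over $F$.
\begin{enumerate}
\item[(i)] One has $\Omega_*(F)=\bL$, compatibly with field extensions.
\item[(ii)] The group $\Omega_*(X)$ is generated by the classes of projective morphisms $T\to X$ with $T$ smooth and connected.
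\item[(iii)] For $X'\subset X$ closed, $\Omega_*(X')\to\Omega_*(X)\to\Omega_*(X\setminus X')\to0$ is exact.
\item[(iv)] The $\bL$-module $\Omega_*(X)$ is generated by resolutions of the integral closed subvarieties of $X$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:bir}
If $\rho:T'\to T$ is a projective birational morphism of smooth varieties, then $\rho_*$ is surjective.
\end{lem}
\begin{proof}
By (iii) and (iv), $\rho_*(1)-1$ lies in $\bL\cdot\Omega^{>0}(T)$, so it is nilpotent. Hence $\rho_*(1)$ is a unit, and the projection formula applies.
\end{proof}

We need two formulas of Quillen \cite{Q1,Q2}; see \cite{LM,V1,V2} for the algebraic setting. First, let $\pi$ be the bundle of lines in a vector bundle with Chern roots $w_j$. Then
\begin{equation}\label{eq:res}
\pi_*f\bigl(c_1\sO(1)\bigr)=\operatorname{Res}\frac{f(t)\,\omega(t)\,dt}{\prod_j(t\oplus w_j)}.
\end{equation}
Second, let $g(x)$ be a power series over an $\bL$-algebra with $g(0)=0$ and $g'(0)$ invertible. The homomorphism $\psi_g$ classifying the law $g(g^{-1}x\oplus g^{-1}y)$ is given by
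\begin{equation}\label{eq:RR}
\psi_g[Y]=\int_Y\prod_j\frac{w_j}{g(w_j)},
\end{equation}
where the $w_j$ are now the Chern roots of the tangent bundle of $Y$.

\subsection{Invariant ideals}
Let $v_h\in\bL$ be the coefficient of $x^{p^h}$ in $[p](x)$. It has degree $p^h-1$. For $h\ge1$, put $I_h=(p,v_1,\dots,v_{h-1})$. Then $\bL/I_h$ is a polynomial ring over $\F_p$ having $v_h,v_{h+1},\dots$ among its variables. Modulo $I_h$, the series $[p](x)$ begins with $v_hx^{p^h}$. By Landweber's theorem \cite{Land}, the elements of $\bL/I_h$ killed by all Landweber--Novikov operations of positive degree form the subring $\F_p[v_h]$.

\begin{lem}\label{lem:Land}
Let $Z$ be smooth and projective, and let $J(Z)\subset\bL$ be the image of $\int_Z$. If $J(Z)\not\subset I_h$, then $v_h^k\in J(Z)+I_h$ for some $k$ with $k(p^h-1)\le\dim Z$.
\end{lem}
\begin{proof}
The ideal $J(Z)$ is homogeneous and stable under the Landweber--Novikov operations. By Theorem~\ref{thm:LM}(iv), it is generated in degrees at most $\dim Z$. Apply Landweber's theorem to a non-zero element of least degree in its image in $\bL/I_h$.
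\end{proof}

\section{Equivariant cobordism and torsion points}\label{sec:EC}
Let $D=\mu_p^n$. For a smooth $D$-variety $X$, put
\[
X_l=\bigl(X\times({\mathbb A}^{l+1}\setminus0)^n\bigr)/D.
\]
These are Totaro's approximations \cite{Totaro} to the Borel construction. The equivariant cobordism $\Omega_D^*(X)$ is the degreewise inverse limit of the rings $\Omega^*(X_l)$. It has pull-backs, projective push-forwards, Chern classes and restrictions to subgroups \cite[\S\S4--6]{Krishna}. We shall use the localization sequence only at finite levels $l$.

If $X$ is a point, then $X_l=C_l^n$, where $C_l$ is the complement of the zero section in $\sO_{\P^l}(-p)$. Hence
\begin{equation}\label{eq:BD}
\Omega^*(C_l^n)=\bL[x_1,\dots,x_n]/\bigl(x_i^{l+1},[p](x_i)\bigr).
\end{equation}
Let $\overline C_l$ be the projective completion of that line bundle, with zero section $\P^l$. A class on $\overline C_l^{\,n}$ restricts on $(\P^l)^n$ to a polynomial in the $x_i$. By homotopy invariance, this polynomial represents the restriction of the class to $C_l^n$. We extract its coefficients with the classes $\lambda_0,\dots,\lambda_l\in\Omega_*(\P^l)$ dual to $1,x,\dots,x^l$ under the intersection pairing.

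\subsection{Values of equivariant classes}
Let $(S,\fm)$ be a complete Noetherian local $\bL$-algebra. Let $\tau_1,\dots,\tau_n\in\fm$ satisfy $[p](\tau_i)=0$. The maps $\Omega^*(C_l^n)\to S/\fm^{l+1}$ given by $x_i\mapsto\tau_i$ define a homomorphism $\Omega_D^*(F)\to S$. We call the image of a class its \emph{value} at $\tau$.

The tuple $\tau$ is the same as a homomorphism from the character group $\widehat D$ to $(\fm,\oplus)$. It factors through an injective homomorphism on $\widehat{D'}$ for a unique subgroup $D'\subset D$. The value can be computed after restriction to $D'$.

\subsection{Fixed points}
Put $e=\prod_{\chi\ne1}c_1(\chi)\in\Omega_D^*(F)$, the product being over the non-trivial characters. The following is the usual localization theorem ({\sl cf.} \cite{Q2}).

\begin{lem}\label{lem:loc}
Let $X$ be a smooth projective $D$-variety, and let $i:X^D\to X$ be its fixed locus, with normal bundle $\sN$. There are $c\ge0$ and $\eta\in\Omega_D^*(X^D)$ such that
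\[
c_{\rm top}(\sN)\,\eta=e^c,\qquad i_*\eta=e^c.
\]
In particular, $e^c$ kills the kernel of $i^*$.
\end{lem}
\begin{proof}
The complement of $X^D$ is covered by finitely many invariant open sets, say $c'$ of them, each carrying an invertible semi-invariant function of non-trivial weight. On the Borel construction of each of these, one of the line bundles defining $e$ is trivial. Applying Theorem~\ref{thm:LM}(iii) repeatedly, we get $e^{c'}=i_*\beta_l$ in $\Omega^*(X_l)$ for every $l$. Thus $c_{\rm top}(\sN)\beta_l=e^{c'}$.

On each component of $X^D$, the class $c_{\rm top}(\sN)$ differs by a nilpotent element from a product of classes $c_1(\chi)$ with $\chi\ne1$. Hence $c_{\rm top}(\sN)\eta_0=e^{c''}$ for some $\eta_0$ and $c''$. It follows that $e^{c''}\beta_l=e^{c'}\eta_0$. Take $\eta=e^{c'}\eta_0$ and $c=c'+c''$. The last assertion is the projection formula.
\end{proof}

\section{Ideals attached to a Brauer class}\label{sec:ideals}
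Fix a tower $F=L_0\subset\dots\subset L_r=L$ of extensions of degree $p$, with $r\ge1$, and put $N=p^r$. Fix $\xi\in\Br(L)$ with $p\xi=0$, of index $p^s$. We write $(a,b)$ for the class of the symbol algebra of degree $p$, and $M_K$ for $M\otimes_FK$. It is convenient to number the fields from the top:
\[
M_i=L_{r-i}\quad(0\le i\le r),\qquad M_i=F\quad(i\ge r).
\]

\begin{defn}
An extension $K/F$ is \emph{$m$-good} if
\begin{equation}\label{eq:good}
\xi=\sum_{i=1}^m(a_i,b_i)\ \text{ in }\Br(L_K),
\qquad a_i\in(M_i)_K^*,\quad b_i\in L_K^*.
\end{equation}
Let $J_m\subset\bL$ be the subgroup generated by the classes of smooth connected projective $F$-varieties with $m$-good function field.
\end{defn}

\begin{lem}\label{lem:spec}
If $\sK=K((t_1))\cdots((t_d))$ is $m$-good, then so is $K$. If a smooth connected variety has $m$-good function field, then all its residue fields are $m$-good.
\end{lem}
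\begin{proof}
Put $\sK'=K((t_1^{1/p}))\cdots((t_d^{1/p}))$, and let $M$ be an \'etale $K$-algebra. Every unit of $M\otimes_K\sK$ becomes, in $M\otimes_K\sK'$, a unit of $M$ times a $p$-th power. Moreover, $\Br(M)\to\Br(M\otimes_K\sK')$ is injective. This proves the first assertion. The second follows by completing a regular local ring.
\end{proof}

In particular, $J(Y)\subset J_m$ whenever $F(Y)$ is $m$-good. Hence $J_m$ is a homogeneous ideal.

\begin{lem}\label{lem:coeff}
Let $T\to C_l$ be projective, with $T$ smooth and connected and $F(T)$ $m$-good. Then $[T]\in J_m\Omega^*(C_l)$.
\end{lem}
\begin{proof}
Extend the morphism to $\overline T\to\overline C_l$, where $\overline T$ is a smooth projective compactification of $T$. The restriction of $[\overline T]$ to $\P^l$ represents $[T]$. Its coefficients are the integrals over $\overline T$ of the pull-backs of the classes $\lambda_j$, viewed on $\overline C_l$. They therefore lie in $J(\overline T)$.
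\end{proof}

\subsection{The parameter variety}\label{sub:W}
Let $\operatorname{End}(V)$ be the tensor product of $m$ copies of the split symbol algebra $(1,1)$, so that $\dim V=p^m$. The group $D_m=\mu_p^{2m}$ acts on it by scaling the standard generators. For a central simple $L$-algebra $A$ of class $-\xi$, let $W(A)$ be the Severi--Brauer variety of $A\otimes\operatorname{End}(V)$. Its twist by a $D_m$-torsor $(a_i,b_i)_i$ has Brauer class $\sum(a_i,b_i)-\xi$.

\begin{lem}\label{lem:fg}
One has $J_m=J(Z_m)$ for a smooth projective variety $Z_m$ of dimension $N(p^{s+m}-1)$.
\end{lem}
\begin{proof}
Take $A$ of degree $p^s$. The finite group scheme
\[
G=\prod_{i=1}^m\bigl(R_{M_i/F}\mu_p\times R_{L/F}\mu_p\bigr)
\]
acts faithfully, and hence generically freely, on the Weil restriction $R_{L/F}W(A)$. Let $Z_m$ be a smooth projective model of the quotient. A field $K$ is $m$-good exactly when the twist of $R_{L/F}W(A)$ by some $G$-torsor over $K$ has a $K$-point. So $F(Z_m)$ is $m$-good.

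Conversely, suppose that $F(Y)$ is $m$-good. The corresponding twist is a Weil restriction of projective space, so its rational points are dense. A general one gives a rational map $Y\dashrightarrow Z_m$. Resolving this map and using Lemma~\ref{lem:bir}, we get $[Y]\in J(Z_m)$.
\end{proof}

\section{Computation of a characteristic number}\label{sec:number}
In this section we fix $h>r$, and put $q=p^h$ and $m=h-1$. Our aim is to prove that $J_m\not\subset I_h$.

\subsection{A sum over a finite field}
Call $(a,b)\in\F_q^m\times\F_q^m$ \emph{isotropic} if $\sum_i a_i\wedge b_i=0$ in $\Lambda^2_{\F_p}\F_q$.

\begin{lem}\label{lem:CW}
The element
\[
\Sigma=\sum_{(a,b)\ \mathrm{isotropic}}\ \prod_{i=1}^m a_i^{\,q-p^{h-i}}\,b_i^{\,p^i-1}
\]
of $\F_q$ is non-zero.
\end{lem}
\begin{proof}
Let $U$ be an $\F_p$-vector space of dimension $d$, and let $\ell_1,\dots,\ell_d$ be an $\F_q$-basis of $\Hom_{\F_p}(U,\F_q)$. Filter the functions $U\to\F_q$ by polynomial degree. The associated graded ring is $\F_q[\ell_1,\dots,\ell_d]/(\ell_1^p,\dots,\ell_d^p)$. Summation over $U$ kills the functions of degree less than $d(p-1)$, and is non-zero on the one-dimensional top graded piece. In particular, the leading form of the indicator function of $0$ is a non-zero multiple of $\prod\ell_i^{p-1}$.

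On $\F_q^{2m}$ we use the linear forms $A_{ij}=a_i^{p^j}$ and $B_{ij}=b_i^{p^j}$, for $0\le j<h$. The induced basis of linear forms on $\Lambda^2\F_q$ pulls back to the quadratic forms
\[
Q_{jk}=\sum_{i=1}^m(A_{ij}B_{ik}-A_{ik}B_{ij}),\qquad 0\le j<k<h.
\]
So the indicator function of the isotropic tuples has degree at most $(p-1)h(h-1)$, and its part in that degree is a non-zero multiple of $\prod Q_{jk}^{p-1}$. The summand of $\Sigma$ is
\[
\prod_i\Bigl(\prod_{j\ge h-i}A_{ij}\prod_{k<i}B_{ik}\Bigr)^{p-1},
\]
which has the same degree. The two degrees add up to the top degree $2mh(p-1)$. It therefore suffices to show that the complementary monomial
\begin{equation}\label{eq:mono}
\prod_{i=1}^m\ \prod_{j<h-i}(A_{ij}B_{i,j+i})^{p-1}
\end{equation}
occurs in $\prod Q_{jk}^{p-1}$.

Give $A_{ij}$ the weight $(i+j)^2$ and $B_{ik}$ the weight $k^2-2ik$. Then $A_{ij}B_{ik}$ has weight $(i+j-k)^2+2jk$, and $A_{ik}B_{ij}$ has weight $(i+k-j)^2+2jk$. So $Q_{jk}$ has a unique term of least weight, namely $A_{k-j,j}B_{k-j,k}$. Hence \eqref{eq:mono} is the unique term of least weight in $\prod Q_{jk}^{p-1}$, and its coefficient is $1$.
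\end{proof}

\subsection{An equivariant class over $L$}
Take $A$ in Subsection~\ref{sub:W} of degree $u$, a large power of $p$. Since $p\xi=0$, the variety $W=W(A)$ is the twist of $\P(V^{\oplus u})$ by a torsor under $GL_u/\mu_p$. The action of $D_m$ on $\P(V)$ comes from a linear action of the Heisenberg extension of $D_m$ by $\mu_p$. Thus $(GL_u/\mu_p)\times D_m$ acts on $\sO(p)$, and we obtain a $D_m$-equivariant line bundle $\sL$ on $W$. Put
\[
\delta=\int_Wc_1(\sL)^{u/p-1}\in\Omega_{D_m}^*(L).
\]
Write $x_i,y_i$ for the variables in \eqref{eq:BD} belonging to the $i$-th symbol. At level $l=q-1$, and modulo $I_h$, the class $\delta$ is an element of
\[
(\bL/I_h)[x_1,y_1,\dots,x_m,y_m]/(x_i^q,y_i^q).
\]

\begin{prop}\label{prop:delta}
For large $u$, the coefficient $\gamma\in\bL/I_h$ of the monomial $\prod_i x_i^{p^{h-i}-1}y_i^{q-p^i}$ in $\delta$ is non-zero.
\end{prop}
\begin{proof}
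We may compute $\delta$ over an algebraic closure of $L$. Let $\sO$ be obtained from the Witt vectors of $\F_q$ by adjoining $\varpi$ with $\varpi^{q-1}=-p$. Make it an $\bL$-algebra by the Lubin--Tate law with $[p](x)=px+x^q$ \cite{LT}. The ideal $I_h$ maps to $p\sO$. The map $a\mapsto\varpi\tilde a$, where $\tilde a$ is the Teichm\"uller lift, identifies the additive group $\F_q$ with the group of $p$-torsion points. Let $\delta(a,b)\in\sO$ be the corresponding value of $\delta$. We first claim that, for large $u$,
\begin{equation}\label{eq:values}
\delta(a,b)\equiv
\begin{cases}p^{h-1}&\text{if $(a,b)$ is isotropic,}\\0&\text{otherwise}\end{cases}
\pmod{p^h}.
\end{equation}

Let $D'\subset D_m$ be the subgroup attached to $(a,b)$ in Section~\ref{sec:EC}. The tuple is isotropic exactly when the Heisenberg commutator pairing vanishes on $D'$. If the pairing does not vanish, then $D'$ has no fixed point on $W$, and $\delta(a,b)=0$ by Lemma~\ref{lem:loc}.

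If it vanishes, the action of $D'$ lifts to $V$, and $\sL$ is $\sO(p)$ twisted by a character. We compute in the $p$-adic completion of $\sO((t))$. By \eqref{eq:res}, there are $p$-torsion points $w_0,\dots,w_{p^m}$ such that
\[
\delta(a,b)=\operatorname{Res}\Bigl(\frac{\varphi}{\epsilon^p}\Bigr)^{u/p}\frac{\omega(t)\,dt}{\varphi},
\qquad \varphi=[p](t)\oplus w_0,\quad \epsilon=\prod_{j=1}^{p^m}(t\oplus w_j).
\]
Both $\varphi$ and $\epsilon^p$ are congruent to $t^q$ modulo $\varpi$. So the first factor is $1$ modulo $p^h$ for large $u$. Since $\omega(\varphi)\,d\varphi=p\,\omega(t)\,dt$, we have
\[
p\operatorname{Res}\frac{\omega(t)\,dt}{\varphi}=\operatorname{Res}\frac{d\varphi}{\varphi}=q.
\]
This proves \eqref{eq:values}.

The image of $\delta$ in $\sO[[x,y]]/([p](x_i),[p](y_i))$ is a polynomial of degree less than $q$ in each variable. Let $\gamma'\in\sO$ be its coefficient at the given monomial. Modulo $\varpi$, it is the image of $\gamma$. All exponents of the monomial lie strictly between $0$ and $q-1$, and their sum is $m(q-1)$. Orthogonality of the characters of $\F_q^*$ therefore gives
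\[
(q-1)^{2m}(-p)^m\gamma'=\sum_{a,b}\delta(a,b)\prod_i\tilde a_i^{\,q-p^{h-i}}\,\tilde b_i^{\,p^i-1}.
\]
As $m=h-1$, we get $\gamma'\equiv\pm\Sigma\pmod\varpi$. We conclude by Lemma~\ref{lem:CW}.
\end{proof}

\subsection{Weil restriction}
The exponent of $x_i$ in Proposition~\ref{prop:delta} stays below $q$ when multiplied by $p^i$. This is what allows the $i$-th entry to lie in a subfield of index $p^i$.

\begin{thm}\label{thm:height}
For every $h>r$, one has $v_h^{\,p^{r+s}}\in J_{h-1}+I_h$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:Land} and~\ref{lem:fg}, it suffices to show that $J_m\not\subset I_h$. Put $l=q-1$ and $C=C_l$. Consider
\[
B=\prod_{i=1}^m\bigl(R_{M_i/F}C\times R_{L/F}C\bigr)\subset R_{L/F}(C^{2m}).
\]
Let $\pi:T\to B$ be the restriction of $R_{L/F}(W_l)\to R_{L/F}(C^{2m})$. The variety $T$ is smooth and connected, and $F(T)$ is $m$-good. The Weil restriction of $\sL$ gives a vector bundle $\mathcal E$ of rank $N$ on $T$. Over $\overline F$ we have
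\begin{equation}\label{eq:prod}
\pi_*\bigl(c_N(\mathcal E)^{u/p-1}\bigr)=\prod_{\sigma:L\to\overline F}\delta\bigl((x_{i,\sigma|M_i})_i,\,(y_{i,\sigma})_i\bigr),
\end{equation}
where the variables are indexed by $F$-embeddings.

Put $n_i=[L:M_i](p^{h-i}-1)<q$. We claim that the coefficient of
\[
\prod_{i=1}^m\Bigl(\prod_{\rho:M_i\to\overline F}x_{i,\rho}^{\,n_i}\prod_{\sigma:L\to\overline F}y_{i,\sigma}^{\,q-p^i}\Bigr)
\]
in \eqref{eq:prod} is $\gamma^N$ modulo $I_h$. Extracting the $y$-variables leaves one copy of a polynomial $f(x_1,\dots,x_m)$ for each $\sigma$. The $p$ copies lying over one embedding of $M_1$ involve the same variables, so their product is $f^p$. In characteristic $p$, the coefficient of $x_1^{n_1}$ in $f^p$ is $f_1^p$, where $f_1$ is the coefficient of $x_1^{p^{h-1}-1}$ in $f$. We next group the factors over each embedding of $M_2$ and extract $x_2$, and so on. This proves the claim.

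It remains to realize this coefficient over $F$. Define $\overline B$ by replacing $C$ with $\overline C$. Choose a smooth projective compactification $\overline T$ of $T$ mapping to $\overline B$, and lift $c_N(\mathcal E)^{u/p-1}$ to $\beta\in\Omega^*(\overline T)$. By Theorem~\ref{thm:LM}(ii), each $\lambda_j$ is congruent modulo $p$ to the class of a morphism $\Lambda_j\to\P^l$ from a smooth projective variety, possibly disconnected. Put
\[
\Lambda=\prod_{i=1}^m\bigl(R_{M_i/F}\Lambda_{n_i}\times R_{L/F}\Lambda_{q-p^i}\bigr)\longrightarrow\overline B.
\]
The integral over $\overline T$ of $\beta$ times the pull-back of $[\Lambda]$ lies in $J_m$. Computed over $\overline F$ and modulo $I_h$, it is the coefficient above. Since $\gamma^N\ne0$, the theorem follows.
\end{proof}

\section{Cyclic powers}\label{sec:cyclic}
In this section $D=\mu_p$. A point of $C_l$ over a field $K$ determines a $D$-torsor, that is, a graded algebra $E=K[\theta]/(\theta^p-z)$. A presentation of $\xi$ over $E$ need not descend to $K$. We first show that its entries can be made homogeneous, at the price of multiplying by a small power of $e$.

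\subsection{Making the entries homogeneous}
\begin{lem}\label{lem:cut}
Let $F_1,\dots,F_n$ be subfields of $L$ containing $F$. There is an integer $c$ with the following property.

Let $T\to C_l$ be projective, with $T$ smooth and connected and $l$ arbitrary. Let $E$ be the torsor over $K=F(T)$, and let $f_j\in(F_j)_E$ be non-zero over every component of $(F_j)_K$. Then
\[
e^{c+nN}[T]\in e^c\sum_\alpha\Omega^*(C_l)[T_\alpha]
\]
for finitely many smooth connected $T_\alpha$, projective over $T$, each with the following property. There are a subfield $\kappa\subset F(T_\alpha)$ containing $F$, over which the torsor is defined, say as $\kappa[\theta]$, and an $F$-embedding
\[
K\subset\sK=\kappa((t_1))\cdots((t_d)),\qquad E\otimes_K\sK=\sK[\theta],
\]
such that
\begin{equation}\label{eq:hom}
f_j=g_j(\theta^{\nu_j}+\varepsilon_j).
\end{equation}
Here $g_j\in(F_j)_{\sK}^*$, the exponent $\nu_j$ is a function from $\operatorname{Spec}(F_j)_\kappa$ to $\{0,\dots,p-1\}$, and $\varepsilon_j\in(F_j)_\kappa[\theta][[t_1,\dots,t_d]]$ has zero constant term.
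\end{lem}
\begin{proof}
Let $P$ be the projective space of the regular representation of $D$, and put $\Pi=\prod_jR_{F_j/F}P$. The fixed locus of $\Pi$ is finite. At each fixed point, every non-trivial character occurs in the tangent space with multiplicity $n'=\sum_j[F_j:F]\le nN$. Let $\sigma\in\Omega_D^*(\Pi)$ be the class of the fixed locus. It restricts to $e^{n'}$ on that locus. By Lemma~\ref{lem:loc}, $e^c(\sigma-e^{n'})=0$ for some $c$.

The $f_j$ define a rational map $T\dashrightarrow\Pi_l$ over $C_l$. Resolve it to a morphism $\phi:T'\to\Pi_l$ with $T'$ smooth. By Lemma~\ref{lem:bir}, some $\beta\in\Omega^*(T')$ pushes forward to $1\in\Omega^*(T)$. The class $\beta\,\phi^*\sigma$ is supported on the inverse image of $(\Pi^D)_l$. By Theorem~\ref{thm:LM}, it is an integral combination of classes of smooth connected varieties $T_\alpha$ mapping projectively to this inverse image. Pushing forward to $C_l$ gives the required inclusion.

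Let $x\in T'$ be the image of the generic point of $T_\alpha$, with residue field $\kappa$. The completed local ring at $x$ is $\kappa[[t_1,\dots,t_d]]$, and the torsor over it is constant. The line spanned by $f_j$ extends over this ring. Over each component of $(F_j)_\kappa$, its reduction is a fixed point, that is, the line spanned by a power of $\theta$. This is \eqref{eq:hom}.
\end{proof}

For a smooth projective variety $Y$, let $D\cong\Z/p$ act on $Y^p$ by cyclic permutations.

\begin{prop}\label{prop:cyclic}
Suppose that $Y$ is smooth, connected and projective, and that $F(Y)$ is $m$-good. There is an integer $c$ such that, for all $l$,
\[
e^{c+(2m+1)N}[(Y^p)_l]\in e^cJ_{m+1}\Omega^*(C_l).
\]
\end{prop}
\begin{proof}
Let $K$ be the function field of a component of $(Y^p)_l$, and let $E$ be its torsor. Then $Y$ has an $E$-point. By Lemma~\ref{lem:spec}, $\xi$ has a presentation \eqref{eq:good} over $E$. Apply Lemma~\ref{lem:cut} to its $2m$ entries.

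The element $\theta^{\nu}+\varepsilon$ in \eqref{eq:hom} is $\theta^\nu$ times a $p$-th power. Moreover,
\[
(g\theta^\nu,g'\theta^{\nu'})=(g,g')+\bigl(\theta,\,(-1)^{\nu\nu'}g'^{\,\nu}g^{-\nu'}\bigr).
\]
So over $K'=\sK$ there is an identity
\begin{equation}\label{eq:half}
\xi=\sum_{i=1}^m(a_i,b_i)+(\theta,w)\quad\text{in }\Br(L_{K'}[\theta]),
\end{equation}
with $a_i\in(M_i)_{K'}^*$ and $b_i,w\in L_{K'}^*$. By the proof of Lemma~\ref{lem:spec}, there is such an identity over $\kappa$, and hence over $K'=F(T_\alpha)$.

Taking the corestriction of \eqref{eq:half} to $L_{K'}$ gives $((-1)^{p-1}z,w)=0$, where $z=\theta^p$. Hence $w=n(v)$ for some $v\in L_{K'}[\theta]$. Here $n$ is the norm form if $p$ is odd, and $n(x+y\theta)=x^2+(y\theta)^2$ if $p=2$. In both cases $n$ is a form of degree $p$, independent of the choice of $\theta$, with $n(\theta^\nu)=z^\nu$ for $0\le\nu<p$.

Apply Lemma~\ref{lem:cut} again, to $T_\alpha$ and the single element $v$. Over each of the new fields $\sK$, formula \eqref{eq:hom} shows that $w=n(v)$ is a $p$-th power in $L_{\sK}[\theta]$. By \eqref{eq:half}, the class $\xi-\sum(a_i,b_i)\in\Br(L_{\sK})$ is therefore split by this Kummer algebra. So it equals $(z,b_{m+1})$ for some $b_{m+1}\in L_{\sK}^*$. Since $z\in\sK^*$, the field $\sK$ is $(m+1)$-good. By Lemma~\ref{lem:spec}, so are the function fields of the varieties produced by this second application. We conclude by Lemma~\ref{lem:coeff}.
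\end{proof}

\subsection{Lowering the exponent}
Let $1\le h<h'$, and let $R$ be the completion of the localization of $\bL/I_h$ at $I_{h'}$. This is a regular local ring of characteristic $p$ with parameters $v_h,\dots,v_{h'-1}$.

\begin{thm}\label{thm:lower}
Suppose that $(2m+1)N<p^h-1$. If $v_h^k\in J_mR$ with $k\ge1$, then $v_h^{k-1}\in J_{m+1}R$.
\end{thm}
\begin{proof}
By Weierstrass preparation, $[p](x)/x^{p^h}$ is a unit times a distinguished polynomial $f\in R[x]$. Its constant term is a unit times $v_h$. Hence $S=R[x]/(f)$ is a complete regular local ring, free over $R$. Let $\fm$ be its maximal ideal and $\tau$ the class of $x$. Then $\tau$ is a non-zero $p$-torsion point. The value of $e$ at $\tau$, again written $e$, is a unit times $\tau^{p-1}$.

Put $g(x)=\prod_{i=0}^{p-1}(x\oplus[i](\tau))$, so that $g'(0)=e$, and let $\psi=\psi_g:\bL\to S[1/e]$. The fixed locus of $Y^p$ is the diagonal, with normal bundle $\bigoplus_{\chi\ne1}T_Y\otimes\chi$. By Lemma~\ref{lem:loc} and \eqref{eq:RR}, the value of the equivariant class of $Y^p$ is $\psi[Y]$. Consequently $\psi$ takes values in $S$, and
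\begin{equation}\label{eq:frob}
\psi(b)\equiv b^p\pmod{\fm}\qquad\text{for all }b\in\bL.
\end{equation}
The $p$-series of the law classified by $\psi$ is $g\circ[p]\circ g^{-1}$. Comparing lowest terms gives
\begin{equation}\label{eq:vh}
\psi(I_h)=0,\qquad\psi(v_h)=v_he^{1-p^h}.
\end{equation}

Now evaluate Proposition~\ref{prop:cyclic} at $\tau$. If $F(Y)$ is $m$-good, then $e^{c+(2m+1)N}\psi[Y]$ lies in $e^cJ_{m+1}S+\fm^{l+1}$ for every $l$. By Krull's intersection theorem, and since $S$ is a domain,
\begin{equation}\label{eq:J}
e^{(2m+1)N}\psi(J_m)\subset J_{m+1}S.
\end{equation}

Completion is faithfully flat, so the hypothesis gives $b\in\bL\setminus I_{h'}$ with $bv_h^k\in J_m+I_h$. The element $\psi(b)$ is a unit by \eqref{eq:frob}. From \eqref{eq:vh} and \eqref{eq:J} we obtain
\[
v_h^k\,e^{(2m+1)N-k(p^h-1)}\in J_{m+1}S.
\]
The exponent of $e$ is negative. Multiplying by a suitable element of $S$, we get
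\[
v_h^{k-1}\cdot(v_h/\tau)\in J_{m+1}S.
\]
The equation $f(\tau)=0$ shows that $v_h/\tau$ is a unit of $R$ times a monic polynomial in $\tau$ of degree $\deg f-1$. It is therefore part of an $R$-basis of $S$. Hence $v_h^{k-1}\in J_{m+1}R$.
\end{proof}

\section{The Bass--Tate lemma}\label{sec:BT}
\begin{thm}\label{thm:eff}
Let $F$ be a field of characteristic zero containing a primitive $p$-th root of unity. Let $F=L_0\subset\dots\subset L_r=L$ be a tower of extensions of degree $p$, with $r\ge1$. Let $\xi\in\Br(L)$ be killed by $p$ and have index $p^s$. There is a finite extension $K/F$ of degree prime to $p$ such that
\[
\xi=\sum_{j=1}^{r-1}(a_j,b_j)+\sum_{j=1}^{n}(f_j,c_j)\quad\text{in }\Br(L_K),
\]
where $a_j\in(L_j)_K^*$, $f_j\in K^*$, $b_j,c_j\in L_K^*$ and $n=p^{r+s}+r+s+3$.
\end{thm}
\begin{proof}
Put $k=p^{r+s}$, $h=2r+s+3$ and $m_0=h-1+k$. Since $h\le3k$, every $m<m_0$ satisfies
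\[
(2m+1)N\le(8k-3)N<p^h-1.
\]
Choose $h'>h$ with $p^{h'}-1>\dim Z_{m_0}$, and form the ring $R$ as above. Theorem~\ref{thm:height} gives $v_h^k\in J_{h-1}R$. Applying Theorem~\ref{thm:lower} $k$ times, we get $J_{m_0}R=R$, that is, $J_{m_0}\not\subset I_{h'}$.

By Lemmas~\ref{lem:Land} and~\ref{lem:fg} and the choice of $h'$, we have $1\in J_{m_0}+I_{h'}$. The degree zero part of $J_{m_0}$ is generated by the degrees of the finite $m_0$-good extensions of $F$. So one of these degrees is prime to $p$. Since $m_0-(r-1)=n$, this is the assertion.
\end{proof}

\begin{thm}\label{thm:main}
Let $F$ be a $p$-special field of characteristic different from $p$. Let $F=L_0\subset\dots\subset L_r=L$ be a tower of extensions of degree $p$, with $r\ge1$. Then every element of $K_2(L)/p$ is congruent modulo $\{F^*,L^*\}$ to
\[
\{a_1,b_1\}+\dots+\{a_{r-1},b_{r-1}\}
\]
for some $a_j\in L_j^*$ and $b_j\in L^*$.
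\end{thm}
\begin{proof}
The field $F$ contains the $p$-th roots of unity. By the Merkurjev--Suslin theorem \cite{MS}, $\{a,b\}\mapsto(a,b)$ identifies $K_2(L)/p$ with the $p$-torsion of $\Br(L)$. So in characteristic zero the assertion follows from Theorem~\ref{thm:eff}.

Suppose that $F$ has characteristic $\ell>0$. It is perfect. Adjoin a compatible system of $p$-power roots of $\ell$ to the fraction field of its Witt ring. The result is a henselian field of characteristic zero with residue field $F$ and $p$-divisible value group. Its inertia group has order prime to $p$. Hence a Sylow $p$-subgroup of its absolute Galois group maps isomorphically onto the absolute Galois group of $F$. The assertion involves only restrictions and cup products in the mod $p$ cohomology of open subgroups of this group. It therefore follows from the case of characteristic zero.
\end{proof}

Every finite extension of such a field $F$ admits a tower as in the theorem, because the absolute Galois group is a pro-$p$ group.

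\begin{cor}
Let $F$ be as in Theorem~\ref{thm:main}, and let $[L:F]=p^r$ with $r\ge1$. For $n\ge1$, every element of $K_2(L)/p^n$ is a sum of $n(r-1)$ symbols modulo $\{F^*,L^*\}$.
\end{cor}
\begin{proof}
Apply the theorem $n$ times, using $p\{a,b\}=\{a,b^p\}$.
\end{proof}

\begin{exm}\label{exm:lower}
Let $F$ be the maximal prime-to-$p$ extension of ${\mathbb C}((t_1))\cdots((t_r))$, and let $L=F(t_1^{1/p},\dots,t_r^{1/p})$. Their absolute Galois groups are $\Z_p^r$ and $p\Z_p^r$. Every element of $F^*$ is a $p$-th power in $L$, so $\{F^*,L^*\}$ vanishes in $K_2(L)/p\cong\Lambda^2\F_p^r$. An element of maximal rank in this exterior square is not a sum of fewer than $\lfloor r/2\rfloor$ symbols. Thus the number $r-1$ in Theorem~\ref{thm:main} is optimal up to a factor of two, and it is optimal for $r\le2$.
\end{exm}

\end{document}
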